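\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pUMc}{\chi_{\mathrm{pUMc}}}
\newcommand{\pUMo}{\chi_{\mathrm{pUMo}}}
\newcommand{\iUMc}{\chi_{\mathrm{iUMc}}}
\newcommand{\iUMo}{\chi_{\mathrm{iUMo}}}
\newcommand{\pCFo}{\chi_{\mathrm{pCFo}}}
\newcommand{\iCFo}{\chi_{\mathrm{iCFo}}}
\newcommand{\odd}{\chi_{\mathrm{odd}}}
\newcommand{\fum}{\chi_{\mathrm{fum}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\begin{center}
{\Large\bfseries A Map Colour Theorem for unique-maximum,\\[0.1cm]
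conflict-free and odd colourings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a unique-maximum colouring with respect to open neighbourhoods, the largest
colour among the neighbours of each vertex occurs there only once. Sedlar and
\v{S}krekovski showed that a proper colouring of this kind may need seven colours
in the plane, three more than an ordinary proper colouring. We prove that on all
but finitely many surfaces the extra condition costs nothing. Every graph on a
surface of Euler genus $g\geq10^{6}$ has such a colouring with $H(g)$ colours,
where $H(g)$ is the Heawood number, and $H(g)+6$ colours suffice on every surface.
It follows that for $g\geq10^{6}$ the proper conflict-free chromatic number and
the odd chromatic number of the surface are exactly $H(g)$; the earlier bound was
about $\sqrt{2}\,H(g)$. We also solve, for the same surfaces, a problem of
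Lidick\'y, Messerschmidt and \v{S}krekovski on facial unique-maximum colourings,
and we solve it up to two colours for all the others.
\end{abstract}

\section{Introduction}

Conflict-free colourings go back to Even, Lotker, Ron and Smorodinsky
\cite{Even}. We study their ordered version for neighbourhoods in graphs. Colours
are positive integers, and a coloured set of vertices has a \emph{unique maximum}
if exactly one of its vertices has the largest colour of the set. Following
Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS}, let $\iUMo(G)$ be the
least number of colours in a colouring of $G$ in which every open neighbourhood
$N(v)$ has a unique maximum, and let $\pUMo(G)$ be the least number in a proper
such colouring, which is called a \emph{pUMo-colouring}. The closed neighbourhoods
$N[v]$ give $\iUMc(G)$ and $\pUMc(G)$ in the same way.

Asking only that \emph{some} colour occurs exactly once in each $N(v)$ gives the
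\emph{conflict-free} chromatic numbers $\iCFo(G)$ and $\pCFo(G)$, the latter for
proper colourings. Asking that some colour of a proper colouring occurs an odd
number of times in each $N(v)$ gives the \emph{odd} chromatic number $\odd(G)$ of
Petru\v{s}evski and \v{S}krekovski \cite{PS}. No condition is imposed on an empty
neighbourhood. Finally, for an embedded graph, $\fum(G)$ is the least number of
colours in a proper colouring in which the vertex set of every face has a unique
maximum \cite{FG}.

Graphs are finite and simple unless we call them multigraphs. A \emph{surface} is
a compact connected $2$-manifold without boundary, and its \emph{Euler genus} is
$2$ minus its Euler characteristic. For a surface $\Sigma$ and any of the
invariants $\chi_{\ast}$ above, $\chi_{\ast}(\Sigma)$ denotes the maximum of
$\chi_{\ast}(G)$ over the graphs embedded in $\Sigma$. The \emph{Heawood number} is
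\[
H(g)=\left\lfloor \frac{7+\sqrt{1+24g}}{2}\right\rfloor .
\]
By the Map Colour Theorem \cite{Ringel}, the complete graph $K_{H(g)}$ embeds in
every surface of Euler genus $g$ other than the Klein bottle, and $H(g)$ is the
largest chromatic number of a graph on such a surface.

On the sphere $S_{0}$, where $H(0)=4$, the neighbourhood conditions do cost extra
colours. Sedlar and \v{S}krekovski \cite{SS} proved that
\[
\pUMc(S_{0})=7,\qquad 7\leq\pUMo(S_{0})\leq8,\qquad \iUMc(S_{0})=4.
\]
It is also known that $6\leq\pCFo(S_{0})\leq7$ \cite{FLRS,JLS} and that
$\fum(S_{0})=5$ \cite{LMS,Wendland}. Much less is known for other surfaces. The
odd chromatic number of the torus is at most $9$ \cite{Metrebian,TianYin}, and
Metrebian \cite{Metrebian} asked for better bounds on general surfaces. The best
general bound in the literature that we know of is due to Liu \cite{Liu}: for
Euler genus $g\geq2$,
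\[
\odd(\Sigma)\leq\pCFo(\Sigma)\leq\frac{13+\sqrt{73+48g}}{2},
\]
even for list colourings. This is about $\sqrt{2}\,H(g)$. For facial colourings,
Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS} asked for an analogue of
the Heawood number and posed the following problem.

\begin{problem}
\label{Pr_LMS}Find the value of $\fum(\Sigma)$ for the surfaces $\Sigma$ other
than the sphere.
\end{problem}

In this paper we determine seven of the eight invariants on all but finitely many
surfaces. Our main result (Theorem \ref{Tm_main} and Corollary \ref{Cor_main}) is
that every surface $\Sigma$ of Euler genus $g\geq10^{6}$ satisfies
\begin{align*}
\pUMo(\Sigma)=\pUMc(\Sigma)=\iUMo(\Sigma)&=\pCFo(\Sigma)=\iCFo(\Sigma)\\
&=\odd(\Sigma)=\fum(\Sigma)=H(g).
\end{align*}
On an arbitrary surface, all seven are at most $H(g)+6$, and $\fum(\Sigma)$ is at
most $H(g)+2$ (Theorems \ref{Tm_all} and \ref{Tm_facial}). The eighth invariant
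behaves differently, since $\iUMc(\Sigma)=O(g^{1/3})$ (Theorem \ref{Tm_iUMc}). We
do not improve any of the bounds for the sphere.

Heawood's argument loses a constant factor here, because each neighbour of a
vertex can forbid two colours: its own colour and the maximum which it sees. We
use that argument only to pass to a small set of vertices. This set is then
coloured from the lowest colour upwards, and a count shows that it has barely more
than $H(g)$ vertices. An exchange argument removes the remaining excess. To make
the exchange possible, we allow a repeated maximum on low colours whenever a vertex
coloured later will repair it.

\section{Closures and greedy colourings}

If $h=H(g)$, then $h+1>(7+\sqrt{1+24g})/2$, and so $6g<(h-2)(h-3)$. We use this in
the form
\begin{equation}
3(g-2)<\frac{(h+1)(h-6)}{2}=\binom{h+1}{2}-3(h+1). \label{Eq_Heawood}
\end{equation}

The first lemma records how the vertices outside a set $U$ constrain a colouring
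of $U$. It adapts the facial closure of \cite{FLRS} to surfaces. As in \cite{SS},
parallel edges are kept. Families of sets or cycles may have repeated members,
which are counted separately.

\begin{lemma}
\label{Lemma_closure}Let $G$ be a graph embedded in a surface of Euler genus $g$,
and let $U\subseteq V(G)$ have $n\geq3$ vertices. There are a loopless multigraph
$M\supseteq G[U]$ with vertex set $U$ and a family $\cC$ of cycles of $M$, each of
length at least $4$, with the following properties.
\begin{itemize}
\item[\emph{(C1)}] For every $w\in V(G)\setminus U$, the set $N_{G}(w)\cap U$ is a
clique of $M$ (possibly empty) or the vertex set of a cycle in $\cC$.
\item[\emph{(C2)}] Every $v\in U$ lies on at most $d_{M}(v)$ cycles of $\cC$.
\item[\emph{(C3)}] $|E(M)|+\sum_{C\in\cC}(|C|-3)\leq3(n+g-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Delete the edges with no end in $U$. Delete every vertex outside $U$ with at most
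two neighbours in $U$; if it has two non-adjacent neighbours, join them along the
deleted path. Let $W$ be the set of the remaining vertices outside $U$. It is
independent, and its vertices have degree at least $3$. If the graph is
disconnected, some face is incident with two components. Each of them has a vertex
of $U$ on this face, and we join two such vertices. Repeating this, we obtain a
connected simple graph on $U\cup W$. It has a $2$-cell embedding in a surface of
Euler genus at most $g$ (see \cite{MT}), and all facial walks of this embedding
have length at least $3$.

Suppose that a facial walk of length $\ell\geq4$ passes through $x,w,y$
consecutively, where $w\in W$. Then $x$ and $y$ are distinct vertices of $U$. We
add an edge $xy$ which splits the face into the triangle $xwy$ and a face of length
$\ell-1\geq3$. This decreases the number of angles at vertices of $W$ in faces of
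length at least $4$. So we eventually reach a multigraph $\Gamma$ in which all
faces have length at least $3$ and all faces at vertices of $W$ are triangles.

Let $M=\Gamma[U]$. The neighbours of each $w\in W$, in their cyclic order, form a
cycle of $M$. Let $\cC$ consist of these cycles for the vertices $w$ of degree at
least $4$. Then (C1) holds. In the cyclic order of the edges at a vertex $v\in U$,
an edge $vw$ with $w\in W$ is followed by an edge of $M$, since the face between
the two edges is a triangle containing $w$. This gives (C2). Finally, Euler's
formula for $\Gamma$ gives
\[
|E(M)|+\sum_{w\in W}d_{\Gamma}(w)\leq3(n+|W|+g-2),
\]
which is (C3).
\end{proof}

We call $(M,\cC)$ a \emph{closure} of $U$. For $v\in U$, we write $d(v)$ for the
degree of $v$ in $M$, counting parallel edges, and $q(v)$ for the number of cycles
of $\cC$ through $v$. Degrees in $G$ always carry a subscript.

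Let $\cA$ be a family of subsets of $U$. A colouring of $U$ is \emph{unique-maximum
for} $\cA$ if every non-empty member of $\cA$ has a unique maximum. The next lemma
analyses the familiar procedure of choosing the colour classes from the lowest
upwards (cf.\ \cite{Even}). Its last assertion is the unique-maximum form of a
bound of Pach and Tardos \cite{PT}.

\begin{lemma}
\label{Lemma_greedy}Every finite family $\cA$ of subsets of a finite set $U$ has a
unique-maximum colouring $c$, whose set of colours is $\{1,\ldots,K\}$ for some
$K$, with the following property. For every $z\in U$ and every colour $t<c(z)$,
there is a member $A(z,t)$ of $\cA$ which contains $z$ and in which the largest
colour on the other vertices is $t$. The members $A(z,t)$ are pairwise distinct,
and in particular $|\cA|\geq\binom{K}{2}$.
\end{lemma}

\begin{proof}
Put $U_{1}=U$. While $U_{t}$ is non-empty, choose an inclusion-maximal set
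$I_{t}\subseteq U_{t}$ such that no $A\in\cA$ satisfies both $|A\cap U_{t}|\geq2$
and $A\cap U_{t}\subseteq I_{t}$. Every one-element set has this property, so
$I_{t}$ is non-empty. Colour $I_{t}$ with $t$ and put
$U_{t+1}=U_{t}\setminus I_{t}$.

If $t$ is the largest colour on $A\in\cA$, then $A\cap U_{t}\subseteq I_{t}$, so
$|A\cap U_{t}|=1$. Thus the colouring is unique-maximum for $\cA$. Now let
$t<c(z)$. Since $z$ cannot be added to $I_{t}$, some $A\in\cA$ has
$|A\cap U_{t}|\geq2$ and $A\cap U_{t}\subseteq I_{t}\cup\{z\}$. By the choice of
$I_{t}$ it contains $z$, and we take $A(z,t)=A$. The coloured set $A(z,t)$
determines both $z$ and $t$, so these members are distinct. Taking one vertex $z$
of each colour gives $|\cA|\geq\binom{K}{2}$.
\end{proof}

\section{Upper bounds for every surface}

We shall extend partial colourings one vertex at a time, avoiding the colours of
the neighbours and the maxima which they see. This step is standard; see
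\cite{FLRS,Liu}. We combine it with the following relaxation.

\begin{definition}
Let $k$ be a positive integer, let $0\leq b<k$, and let $U\subseteq V(G)$. A proper
colouring of $G[U]$ with colours from $\{1,\ldots,k\}$ is \emph{$(k,b)$-good} if
every $w\in V(G)$ with $N_{G}(w)\cap U\neq\emptyset$ satisfies at least one of the
following conditions.
\begin{itemize}
\item[(G1)] The set $N_{G}(w)\cap U$ has a unique maximum.
\item[(G2)] All colours on $N_{G}(w)\cap U$ are at most $b$, and
$N_{G}(w)\not\subseteq U$.
\end{itemize}
\end{definition}

For $U=V(G)$, the $(k,b)$-good colourings are precisely the pUMo-colourings with
colours from $\{1,\ldots,k\}$.

\begin{lemma}
\label{Lemma_core}Let $G$ be embedded in a surface, let $k\geq2$ and $0\leq b<k$,
and suppose that $\pUMo(G)>k$. Then there is a set $U\subseteq V(G)$ with at least
$k+1$ vertices which has no $(k,b)$-good colouring, and such that for every closure
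of $U$ and every $v\in U$,
\begin{itemize}
\item[\emph{(U1)}] $2d(v)+q(v)\geq k-b$, and
\item[\emph{(U2)}] if $N_{G}(v)\subseteq U$, then $2d_{G}(v)\geq k-b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be an inclusion-minimal set with no $(k,b)$-good colouring. A colouring
with pairwise distinct colours from $\{1,\ldots,k\}$ is good, so $|U|\geq k+1$. Let
$v\in U$, and take a good colouring of $U'=U\setminus\{v\}$. For $w\in N_{G}(v)$,
let $\mu(w)$ be the largest colour on $N_{G}(w)\cap U'$, provided that this set is
non-empty. Call a colour \emph{forbidden} if it appears on $N_{G}(v)\cap U'$ or is
one of the colours $\mu(w)$.

Suppose that some colour $t$ with $b<t\leq k$ is not forbidden, and give it to $v$.
The resulting colouring of $G[U]$ is proper. If $w\notin N_{G}(v)$, then conditions
(G1) and (G2) for $w$ are unaffected. Let $w\in N_{G}(v)$. If $\mu(w)$ is undefined
or less than $t$, then $v$ is the unique maximum of $N_{G}(w)\cap U$. Otherwise
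$\mu(w)>t>b$, so $w$ satisfied (G1) in the colouring of $U'$, and it still does.
Hence $U$ has a good colouring, a contradiction.

Therefore at least $k-b$ colours are forbidden. There are at most $2d_{G}(v)$
forbidden colours, which gives (U2). For (U1), note that the neighbours of $v$ in
$M$ carry at most $d(v)$ colours. These include the colours on $N_{G}(v)\cap U'$,
and also $\mu(w)$ whenever $w\notin U$ and $N_{G}(w)\cap U$ is a clique of $M$. By
(C1), the other neighbours $w\notin U$ forbid at most $q(v)$ colours. The
neighbours $w\in U$ contribute at most $d(v)$ further colours $\mu(w)$.
\end{proof}

To a closure of $U$ we attach two families of subsets of $U$. The family $\cB$
consists of the edges of $M$ and the cycles of $\cC$, regarded as sets of vertices.
The family $\cA$ consists of $\cB$ and the $n$ sets $N_{G}(u)\cap U$ with $u\in U$.
By (C3),
\begin{equation}
|\cB|\leq3(n+g-2)\qquad\text{and}\qquad|\cA|\leq3(n+g-2)+n. \label{Eq_size}
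\end{equation}
By (C1), a unique-maximum colouring for $\cB$ is proper on $G[U]$ and satisfies
(G1) for all $w\notin U$ with a neighbour in $U$. Hence a unique-maximum colouring
for $\cA$ with colours from $\{1,\ldots,k\}$ is $(k,b)$-good.

\begin{theorem}
\label{Tm_all}Every graph $G$ embedded in a surface of Euler genus $g$ satisfies
$\pUMo(G)\leq H(g)+6$.
\end{theorem}

\begin{proof}
For $g=0$ we have $\pUMo(G)\leq8$ by \cite{SS}, so let $g\geq1$. Put $h=H(g)$ and
$k=h+6$, and suppose that $\pUMo(G)>k$. Take $U$ from Lemma \ref{Lemma_core} with
$b=0$, put $n=|U|$, and fix a closure. We sum (U1) over $U$ and use
$|C|\leq4(|C|-3)$ together with (C3). This gives
\[
kn\leq4|E(M)|+\sum_{C\in\cC}|C|\leq12(n+g-2),
\]
that is, $(h-6)n\leq12(g-2)$. This is false for $g=1$, where $h=6$. For $g\geq2$ we
have $h\geq7$, and (\ref{Eq_Heawood}) yields $n<2(h+1)$.

As $U$ has no good colouring, the colouring which Lemma \ref{Lemma_greedy} provides
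for $\cA$ has at least $k+1$ colours. By (\ref{Eq_size}) and (\ref{Eq_Heawood}),
\[
\binom{h+7}{2}\leq4n+3(g-2)<8(h+1)+\frac{(h+1)(h-6)}{2}=\frac{(h+1)(h+10)}{2}.
\]
This is a contradiction, since $(h+7)(h+6)>(h+1)(h+10)$.
\end{proof}

For an embedded graph $G$, let $G^{+}$ be obtained by placing a new vertex in each
face and joining it once to every vertex of that face. The graph $G^{+}$ lies on
the same surface, and a pUMo-colouring of $G^{+}$ restricts to a facial
unique-maximum colouring of $G$. So $\fum(\Sigma)\leq\pUMo(\Sigma)$. A direct
argument gives a smaller additive constant.

\begin{theorem}
\label{Tm_facial}Every graph $G$ embedded in a surface of Euler genus $g$ satisfies
$\fum(G)\leq H(g)+2$.
\end{theorem}

\begin{proof}
The case $g=0$ follows from \cite{Wendland}. Let $g\geq1$, $h=H(g)$ and $k=h+2$,
and suppose that $\fum(G)>k$. Choose a minimal set $U\subseteq V(G)$ such that no
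proper $k$-colouring of $G[U]$ is unique-maximum for the intersections of $U$ with
the vertex sets of the faces. Then $n=|U|\geq k+1$. Take a closure of $U$ in
$G^{+}$. By (C1), each of these intersections is a clique of $M$ or the vertex set
of a cycle in $\cC$. As in Lemma \ref{Lemma_core}, a suitable colouring of
$U\setminus\{v\}$ forbids at most $d(v)+q(v)$ colours at $v$. Hence
$d(v)+q(v)\geq k$ for all $v\in U$.

Put $e=|E(M)|$ and $\lambda=\sum_{C\in\cC}|C|$. Then $\lambda\leq2e$ by (C2), and
$e+\lambda/4\leq3(n+g-2)$ by (C3). Thus
\[
kn\leq2e+\lambda\leq\tfrac{8}{3}\left(e+\tfrac{\lambda}{4}\right)\leq8(n+g-2),
\]
so $(h-6)n\leq8(g-2)$. This is false for $g=1$, and for $g\geq2$ it gives
$3n<4(h+1)$ by (\ref{Eq_Heawood}). Every unique-maximum colouring for $\cB$ needs
at least $k+1$ colours, so Lemma \ref{Lemma_greedy} gives the contradiction
\[
\binom{h+3}{2}\leq3n+3(g-2)<4(h+1)+\frac{(h+1)(h-6)}{2}=\binom{h+2}{2}.\qedhere
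\]
\end{proof}

\section{The exact value for surfaces of large genus}

We now remove the additive constant. In the second half of the proof we let pairs
of vertices share a colour and improve the pairing by exchanges. Matchings in the
complement play a similar role in Gallai's work on critical graphs with few
vertices \cite{Gallai}. Here the order of the pairs matters as well.

\begin{theorem}
\label{Tm_main}Every graph $G$ embedded in a surface of Euler genus $g\geq10^{6}$
satisfies $\pUMo(G)\leq H(g)$.
\end{theorem}

\begin{proof}
Let $k=H(g)$, so that $k\geq2400$, and suppose that $\pUMo(G)>k$. Take $U$ from
Lemma \ref{Lemma_core} with $b=k/6$, and fix a closure $(M,\cC)$ of $U$. Write
$|U|=n=k+a$, where $a\geq1$. By (U1) and (C2), every $v\in U$ satisfies
\begin{equation}
d(v)\geq\delta,\qquad\text{where }\delta=\frac{k-b}{3}=\frac{5k}{18}.
\label{Eq_delta}
\end{equation}
By (\ref{Eq_Heawood}), we also have
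\begin{equation}
3(n+g-2)<\binom{k+1}{2}+3(n-k-1). \label{Eq_budget}
\end{equation}
We obtain a $(k,b)$-good colouring of $U$ from two claims.

\medskip
\noindent\textbf{Claim A.} \emph{We have $a\leq k/6$.}
\smallskip

\noindent Let $c$ be the colouring which Lemma \ref{Lemma_greedy} provides for
$\cA$. It has at least $k+1$ colours. For $1\leq s\leq k+1$, choose a vertex
$z_{s}$ of colour $s$. Let $Y$ be the set of the other vertices of $U$, and put
$\alpha=|Y|=n-k-1$. We \emph{mark} the $\binom{k+1}{2}$ members $A(z_{s},t)$ with
$1\leq t<s\leq k+1$. By (\ref{Eq_size}) and (\ref{Eq_budget}), fewer than
$3\alpha+n$ members of $\cA$ are unmarked. So their number is at most
\[
L=k+4\alpha .
\]

Let $j$ be the number of colours which appear on $Y$. The members $A(y,t)$ with
$y\in Y$ are distinct and unmarked. Hence
$\binom{j}{2}\leq\sum_{y\in Y}(c(y)-1)\leq L$, and so $j\leq1+\sqrt{2L}$.

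Next we count the edges of $M$ at $Y$. If an edge of $M$ is the marked member
$A(z_{s},t)$, then one of its ends is $z_{s}$ and the other has colour $t$. So for
each colour $t$, at most $k$ marked edges have an end in $Y$ of colour $t$. Thus
the marked edges contribute at most $jk$ to the degree sum of $Y$, and the unmarked
edges contribute at most $2L$. With (\ref{Eq_delta}), this gives
\[
\alpha\delta\leq jk+2L\leq3k+8\alpha+k\sqrt{2k+8\alpha}.
\]
Suppose that $a>k/6$. Then $\alpha=a-1\geq k/7$, and division by $\alpha$ yields
\[
\frac{5k}{18}\leq8+\frac{3k}{\alpha}
+\sqrt{\frac{2k^{3}}{\alpha^{2}}+\frac{8k^{2}}{\alpha}}\leq29+\sqrt{154k}.
\]
For $k\geq2400$ we have $29<0.013k$ and $\sqrt{154k}<0.26k$, whereas
$5k/18>0.277k$. This contradiction proves Claim A.

\medskip

Let $P_{1},\ldots,P_{i}$ be disjoint two-element subsets of $U$, and give colour
$t$ to both vertices of $P_{t}$. We call this sequence \emph{admissible} if every
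member of $\cB$ contained in $P_{1}\cup\cdots\cup P_{i}$ has a unique maximum. The
empty sequence is admissible, and so is every initial segment of an admissible
sequence.

\medskip
\noindent\textbf{Claim B.} \emph{There is an admissible sequence of length $a$.}
\smallskip

\noindent Let $P_{1},\ldots,P_{i}$ be a longest admissible sequence, and suppose
that $i\leq a-1$. Put $X=P_{1}\cup\cdots\cup P_{i}$, $R=U\setminus X$ and
$r=|R|=n-2i$. Fix a linear order of $R$. For every cycle $C\in\cC$ which meets $R$,
take its last vertex in $R$ and join it by new edges to the $|C|-3$ vertices of $C$
which are neither this vertex nor its two neighbours on $C$. Let $M^{\ast}$ be the
multigraph obtained from $M$ in this way; we do not need an embedding of it. By
(C3), we have $|E(M^{\ast})|\leq3(n+g-2)$. Moreover, the following holds.

\begin{itemize}
\item[$(\ast)$] If $B\in\cB$ meets $R$, then the last vertex of $B\cap R$ is
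adjacent in $M^{\ast}$ to all other vertices of $B$.
\end{itemize}

First, $R$ is a clique of $M^{\ast}$. Indeed, if $y,z\in R$ are distinct and
non-adjacent, then by $(\ast)$ no $B\in\cB$ has $B\cap R=\{y,z\}$. So we could
append the pair $\{y,z\}$ and obtain a longer admissible sequence.

Second, each pair $P_{t}=\{x,y\}$ contains a vertex with at least $r-1$ distinct
$M^{\ast}$-neighbours in $R$. Otherwise there are distinct $x',y'\in R$ such that
neither $xx'$ nor $yy'$ is an edge of $M^{\ast}$. By symmetry, we may assume that
$x'$ precedes $y'$. Delete $P_{t}$ from the sequence, and append first $\{x,x'\}$
and then $\{y,y'\}$. We check that each $B\in\cB$ with $B\subseteq X\cup\{x',y'\}$
has a unique maximum in the new colouring.
\begin{itemize}
\item Suppose that $B$ meets $\{y,y'\}$. If $y'\in B$, then $y'$ is the last vertex
of $B\cap R$, so $y\notin B$ by $(\ast)$. Thus $B$ contains exactly one vertex of
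the highest pair.
\item Suppose that $B$ avoids $\{y,y'\}$ and meets $\{x,x'\}$. If $x'\in B$, then
$B\cap R=\{x'\}$, so $x\notin B$ by $(\ast)$. Thus $B$ contains exactly one vertex
of the second highest pair.
\item Otherwise $B\subseteq X\setminus P_{t}$, and the relative order of its
colours has not changed.
\end{itemize}
So the new sequence is admissible and has length $i+1$, a contradiction.

We may therefore write $P_{t}=\{x_{t},y_{t}\}$, where $x_{t}$ has at least $r-1$
neighbours in $R$. We count three disjoint sets of edges of $M^{\ast}$: those
inside $R$, those between $\{x_{1},\ldots,x_{i}\}$ and $R$, and those with an end
in $\{y_{1},\ldots,y_{i}\}$. By (\ref{Eq_delta}), we get
\[
|E(M^{\ast})|\geq\binom{r}{2}+i(r-1)+\frac{i\delta}{2}.
\]
On the other hand, $r+i=n-i\geq k+1$, and the function $\binom{m}{2}-3m$ is
increasing for $m\geq k+1$. So (\ref{Eq_budget}) gives
\[
|E(M^{\ast})|<\binom{r+i}{2}+3(n-r-i)=\binom{r}{2}+ir+\binom{i}{2}+3i.
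\]
Comparing the two bounds, we obtain $i(\delta-7-i)<0$. But Claim A gives
$0\leq i<k/6\leq\delta-7$. This contradiction proves Claim B.

\medskip

Now take an admissible sequence $P_{1},\ldots,P_{a}$ with union $X$. Colour $P_{t}$
with $t$, and give the other $n-2a=k-a$ vertices of $U$ the distinct colours
$a+1,\ldots,k$. Every subset of $U$ which is not contained in $X$ has a unique
maximum. Hence the colouring is unique-maximum for $\cB$, and it remains to check
(G1) or (G2) for the vertices $u\in U$ with
$\emptyset\neq N_{G}(u)\cap U\subseteq X$. By Claim A, all colours on $X$ are at
most $b$. If $N_{G}(u)\subseteq U$, then $N_{G}(u)\subseteq X$, and so
\[
2d_{G}(u)\leq4a\leq\frac{2k}{3}<k-b,
\]
contrary to (U2). So $u$ satisfies (G2). The colouring is therefore $(k,b)$-good,
which contradicts the choice of $U$.
\end{proof}

\begin{corollary}
\label{Cor_main}Let $\Sigma$ be a surface of Euler genus $g$, and let
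$\chi_{\ast}$ be one of $\pUMo$, $\pUMc$, $\iUMo$, $\pCFo$, $\iCFo$, $\odd$ and
$\fum$. Then $\chi_{\ast}(\Sigma)\leq H(g)+6$. If $\Sigma$ is not the Klein bottle,
then $\chi_{\ast}(\Sigma)\geq H(g)$. If $g\geq10^{6}$, then
\[
\chi_{\ast}(\Sigma)=H(g).
\]
In particular, this solves Problem \ref{Pr_LMS} for all but finitely many surfaces.
\end{corollary}

\begin{proof}
In a pUMo-colouring, the largest colour of each non-empty $N(v)$ occurs there
exactly once. So the colouring is conflict-free and odd. Since it is proper, $N[v]$
has a unique maximum too. We have also seen that $\fum(\Sigma)\leq\pUMo(\Sigma)$.
Hence $\chi_{\ast}(\Sigma)\leq\pUMo(\Sigma)$, and the upper bounds follow from
Theorems \ref{Tm_all} and \ref{Tm_main}.

If $\Sigma$ is not the Klein bottle, then $K_{H(g)}$ embeds in $\Sigma$
\cite{Ringel}. This gives the lower bound for the proper colourings. For $\iUMo$
and $\iCFo$, subdivide every edge of $K_{H(g)}$ once, as in \cite{Abel}. The two
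neighbours of each new vertex need different colours, so the original vertices need
$H(g)$ colours.
\end{proof}

\section{Improper colourings with respect to closed neighbourhoods}

The invariant $\iUMc$ is missing from Corollary \ref{Cor_main} because it is much
smaller than the Heawood number. To show this, we use the distance-three
construction of Abel et al.\ \cite{Abel}. It is stated in the following form in
\cite{JLS}, and it is the basis of the upper bounds in \cite{SS}. Here $K_{1}\vee J$
is obtained from $J$ by adding a vertex adjacent to all vertices of $J$, and
$K_{t}\vee J$ by doing so $t$ times.

\begin{lemma}
\label{Lemma_JLS}In each non-empty connected graph $G$ one can choose a set $D$ of
vertices, pairwise at distance at least $3$, such that $K_{1}\vee J$ is a minor of
$G$ for every minor $J$ of $G-N[D]$.
\end{lemma}

\begin{theorem}
\label{Tm_iUMc}Every graph $G$ embedded in a surface of Euler genus $g\geq1$
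satisfies $\iUMc(G)\leq3g^{1/3}+7$.
\end{theorem}

\begin{proof}
Let $t=2+\lceil g^{1/3}\rceil$. We perform $t$ rounds. In each round we apply Lemma
\ref{Lemma_JLS} to every component of the current graph, call the vertices of $D$
\emph{centres}, and delete $N[D]$ from that component. Let $J$ be a component which
remains at the end, and let $s=|V(J)|$. Then $K_{t}\vee J$ is a minor of $G$, so
$K_{t,s}$ embeds in the surface. Euler's formula for bipartite graphs gives
$(t-2)(s-2)\leq2g$, and hence $s\leq2+2g^{2/3}$. By Lemma \ref{Lemma_greedy}, the
closed neighbourhoods of $J$ have a unique-maximum colouring with at most
$1+\sqrt{2s}\leq3+2g^{1/3}$ colours.

Use these colourings on the remaining components, with all colours increased by
$1$. Give colour $1$ to the deleted vertices which are not centres. Above all these
colours, use one colour for the centres of each round, with larger colours for
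earlier rounds. If $v$ was deleted in some round, then $N[v]$ contains exactly one
centre of that round and no centre of an earlier round. If $v$ lies in a remaining
component $J$, then all its neighbours outside $J$ have colour $1$. In both cases
$N[v]$ has a unique maximum. The number of colours is at most
$1+(3+2g^{1/3})+t\leq3g^{1/3}+7$.
\end{proof}

\section{Concluding remarks}

We have shown that the Heawood number governs proper unique-maximum, conflict-free,
odd and facial unique-maximum colourings on all surfaces of Euler genus at least
$10^{6}$. We did not optimise this threshold, which comes from Claim A. Some
threshold is necessary for $\pUMo$ and $\pUMc$, since the planar graph of \cite{SS}
which needs seven colours also embeds in the projective plane, where $H(1)=6$. We
know of no other obstruction, and we ask the following.

\begin{problem}
\label{Pr_new}Is $\pUMo(\Sigma)=\max\{7,H(g)\}$ for every surface $\Sigma$ of Euler
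genus $g$?
\end{problem}

For the sphere, Problem \ref{Pr_new} is equivalent to the conjecture of
\cite{FLRS} that $\pUMo(S_{0})\leq7$. Our method does not reach this conjecture,
nor the conjecture of \cite{FLRS} that $\pCFo(S_{0})=6$, because the count in the
proof of Theorem \ref{Tm_all} gives no information with fewer than twelve colours.

Two further questions remain. The bound of Liu \cite{Liu} holds for list
colourings, while our proofs use a common ordered set of colours. It would be
interesting to know whether lists of size $H(g)$ suffice for large $g$. We also do
not know whether the exponent $1/3$ in Theorem \ref{Tm_iUMc} is best possible.

\end{document}
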